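\documentclass[oneside,reqno,11pt]{amsart}
\usepackage[top=1in, bottom=1.25in, left=1.25in, right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\lL}{\mathbb{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pt}{\mathbf{pt}}
\newcommand{\KS}{\mathsf{KS}}
\newcommand{\CO}{\mathcal{CO}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\HFc}{HF^*_{cyc}((\lL,b),(\lL,b))}
\newcommand{\HHc}{HH^*_c(\mathrm{mf}(W))}

\begin{document}

\title[A short proof of closed-string mirror symmetry]{A Short Proof of Closed-String Mirror Symmetry for Dimer Models}
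\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cho, Hong, Jin and Lee proved that the Kodaira--Spencer map identifies the symplectic cohomology of the mirror curve of a consistent dimer on a torus with the compactly supported Hochschild cohomology of its noncommutative Landau--Ginzburg model. We give a short proof. The $B$-model reduces to three-term complexes, whose cohomology is read off from a union of perfect matchings, and the image of a Reeb orbit is detected by a single polygon. The argument needs no earlier computation of Hochschild cohomology, and it also identifies the Floer product on the target with the cup product.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A zigzag consistent dimer model $\Q$ on the torus $T^2$ determines both sides of a mirror pair. The $B$-model is the Jacobi algebra $J$ of $\Q$, together with a central element $W$. The $A$-model is the surface $X$ that carries the dual dimer, punctured at the vertices of that dimer.

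Bocklandt \cite{Bock16} embedded the wrapped Fukaya category of $X$ into the matrix factorization category $\mathrm{mf}(W)$. Cho, Hong and Lau \cite{CHL21} recovered $(J,W)$ from the deformations of an immersed curve $\lL\subset X$ by a universal weak bounding cochain $b$. On the closed-string side, Wong \cite{Wong21} computed the compactly supported Hochschild cohomology $\HHc$ and found that it agrees additively with $SH^*(X)$. Extending \cite{FOOO16,HJL}, Cho, Hong, Jin and Lee \cite{CHJL} then constructed a geometric map $\KS$ between the two. It passes through the cyclic part of the Floer cohomology of $(\lL,b)$.

\begin{thm}\label{thm:HH}
There is a chain map which induces a ring isomorphism
\[
\HHc\;\cong\;\HFc ,
\]
where the left side carries the cup product and the right side the Floer product.
\end{thm}

\begin{thm}\label{thm:main}
For every zigzag consistent dimer on a torus, the Kodaira--Spencer map
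\[
\KS:SH^*(X)\longrightarrow \HFc\cong\HHc
\]
is a ring isomorphism.
\end{thm}

Theorem \ref{thm:main} is the main result of \cite{CHJL}, where Theorem \ref{thm:HH} is proved additively. That proof starts from Wong's description of $HH^*(J)$ and its Batalin--Vilkovisky structure. It matches two spectral sequences generator by generator, and then computes the images of generators of $SH^*(X)$. Our proof has three steps.

\begin{enumerate}
\item Substituting the Floer differential into a Hochschild cochain defines a map of dg algebras. This gives Theorem \ref{thm:HH} without computing either side (Section \ref{sec:HH}).
\item The Floer complex splits over $H_1(T^2;\Z)$. Multiplication by $W$ is null-homotopic, and it is bijective in high degrees. Each summand therefore reduces to three terms, whose cohomology is found by counting components of a graph (Section \ref{sec:HF}).
\item By this count, $\KS$ is bijective once it is injective on $H^*(X)$ and on the even orbits of winding number one. The first case involves only constant disks. The second is tested on an arc and involves one polygon (Section \ref{sec:iso}).
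\end{enumerate}

We work in the Floer-theoretic framework in which $\KS$ is defined, namely the strictly unital pearl model for $\lL$ \cite{Sei11,CHL21} and the closed--open homomorphism \cite{RS17}. The other inputs are the basic facts about $\Q$ and $\lL$ stated in Section \ref{sec:prelim}, the vector space $SH^*(X)$, and the ring $SH^0(T^*S^1)$. We do not use Wong's computation, the multiplication table of $SH^*(X)$, homological mirror symmetry, or Ganatra's isomorphism theorem \cite{Gan13}.

Several ideas come from earlier work. From \cite{CHJL} we take the relation between the Floer differential and the Koszul resolution, the finiteness argument by gradings, the primitive of $W$ given by a perfect matching, and the pearl trajectories for odd Morse classes. We prove what we need of these. The central elements $x_\alpha$ and the device of inverting $W$ appear in \cite{Wong21}. Step (1) adapts the stabilized diagonal of \cite{Dyc11} and the evaluation of cochains on a twisting element \cite{Seg13,Neg13}. For the uncurved case see \cite{HLT26}. The arcs in step (3) and their matrix factorizations are those of \cite{Bock16,CHL21}, and the homotopy used there is an analogue of \cite[Theorem B]{Smi26}.

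\begin{center}{\bf Notations}\end{center}
\begin{itemize}
\item $n_0,n_1,n_2$ : the numbers of vertices, arrows and faces of $\Q$, so $n_0-n_1+n_2=0$
\item $\pi_v$, $x_e$ : the trivial path at $v$, and the arrow $e$ from $t(e)$ to $h(e)$
\item $\Bbbk$ : the span of the $\pi_v$ in the path algebra $\C\Q$ (paths compose from right to left)
\item $F^+(e)$, $F^-(e)$ : the positive and the negative face containing $e$
\item $\Gamma$ : the connected graph with a vertex for each face and an edge for each arrow
\item $m_\eta$ : the number of zigzag cycles of class $-\eta\in H_1(T^2;\Z)$
\item $\langle\cdots\rangle$ : the linear span over $\C$
\end{itemize}

\section{Preliminaries: dimer models and zigzag Lagrangians}\label{sec:prelim}

\subsection{Dimer models and perfect matchings}
A dimer $\Q\subset T^2$ is an embedded quiver whose faces are disks bounded by oriented cycles of length at least three. A face is positive or negative according to the orientation of this cycle. In a \emph{zigzag cycle}, the pairs of consecutive arrows lie alternately on positive and negative faces. We assume that $\Q$ is \emph{zigzag consistent}: in the universal cover, the two zigzag rays starting at an arrow share no other arrow.

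Let $R_e^\pm$ be the path that completes $e$ to the boundary of $F^\pm(e)$. Then
\[
J=\C\Q/(R_e^+-R_e^-:e\in\Q_1),
\]
and we write $R_e$ for the common image of $R_e^\pm$. The central element $W$ is the sum over all vertices $v$ of a face boundary based at $v$. The classes of paths form a basis of $J$. Since each $R_e^\pm$ has length at least two, a path of length at most one is alone in its class.

A \emph{perfect matching} $\cP$ is a set of arrows containing exactly one arrow of each face, so $|\cP|=n_2/2$. Counting the arrows of $\cP$ in a path defines a grading $\deg_\cP$ of $J$. The difference of two matchings is a cellular $1$-cocycle. For a fixed $\cP_0$, the convex hull of the classes $[\cP-\cP_0]\in H^1(T^2;\mathbb R)$ is the \emph{matching polygon}. Each of its corners comes from a unique matching, called a \emph{corner matching}.

\begin{thm}[{\cite{Bro12,Bock12,BockABC,Gul08}}]\label{thm:dimer}
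Let $\Q$ be a zigzag consistent dimer on $T^2$.
\begin{enumerate}
\item[(i)] Two paths with the same endpoints are equal in $J$ if and only if they are homotopic in $T^2$ and have the same degree for one, and then for every, perfect matching. Thus the paths in a homotopy class are the $W^kp$, $k\ge0$, for a unique \emph{minimal} $p\in J$.
\item[(ii)] A path is minimal if and only if it has degree zero for some corner matching.
\item[(iii)] The classes $\eta$ with $m_\eta>0$ are the primitive inward normals to the sides of the matching polygon. Let $\cP,\cP'$ be the corner matchings at the ends of the side with normal $\eta$. Their symmetric difference is the disjoint union of the $m_\eta$ zigzag cycles of class $-\eta$, none of which repeats an arrow.
\end{enumerate}
\end{thm}

Part (iii) has two consequences. Every arrow belongs to some corner matching and is omitted by another. Also, the components of the subgraph of $\Gamma$ with edge set $\cP\cup\cP'$ are the single edges in $\cP\cap\cP'$ and the $m_\eta$ zigzag cycles.

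\subsection{The Koszul resolution}
For a $J$-bimodule $N$, put
\[
C(N)=\bigoplus_v\pi_vN\pi_v\,\one_v\;\oplus\;\bigoplus_e\pi_{h(e)}N\pi_{t(e)}\,X_e\;\oplus\;\bigoplus_e\pi_{t(e)}N\pi_{h(e)}\,\bar X_e\;\oplus\;\bigoplus_v\pi_vN\pi_v\,\pt_v .
\]
The four summands have \emph{exterior degree} $0,1,2,3$. Define
\begin{equation}\label{eq:koszul}
\begin{aligned}
\delta_+(y\one_v)&=\textstyle\sum_e(x_ey-yx_e)X_e,\\
\delta_+(yX_e)&=\textstyle\sum_f(R_f^+-R_f^-)|_{x_e\to y}\,\bar X_f,\\
\delta_+(y\bar X_e)&=x_ey\,\pt_{h(e)}-yx_e\,\pt_{t(e)},
\end{aligned}
\end{equation}
where $|_{x_e\to y}$ is the sum over all ways of replacing one letter $x_e$ by $y$. The Calabi--Yau property of $J$ takes the following form.

\begin{thm}[{\cite{Gin06,Dav11,Bock12}}]\label{thm:CY}
There is a resolution $K\to J$ of length three by finitely generated projective bimodules such that $\Hom_{J\text{-}J}(K,N)=(C(N),\delta_+)$, naturally in $N$. The augmentation corresponds to $\one=\sum_v\pi_v\one_v\in C(J)$.
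\end{thm}

\subsection{Zigzag Lagrangians}\label{subsec:L}
We recall the construction of \cite[Chapter 10]{CHL21}. The surface $X$ has one puncture for each zigzag cycle $Z$ of $\Q$. It contains a union $\lL$ of exact immersed circles $L_v$, $v\in\Q_0$, with one double point for each arrow $e$. The complement of $\lL$ consists of
\begin{itemize}
\item a polygon for each face $F$, again denoted $F$, with corners at the arrows of $F$;
\item a punctured polygon $\Pi_Z$ for each $Z$, with corners at the arrows of $Z$.
\end{itemize}
At the double point $e$, two opposite quadrants belong to $F^\pm(e)$ and give an odd generator $X_e\in CF(L_{t(e)},L_{h(e)})$. The other two belong to punctured polygons and give an even generator $\bar X_e\in CF(L_{h(e)},L_{t(e)})$. The surface retracts onto the union of the closed polygons $F$. Hence $H_1(X)$ is generated by loops in the graph $\lL$, and $\chi(X)=n_2-n_1=-n_0$.

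The other generators of $V=CF^*(\lL,\lL)$ are the critical points $\one_v,\pt_v$ of a perfect Morse function on $L_v$. We put $\one_v$ on a side of a positive polygon and $\pt_v$ on a side of a negative polygon $F(v)$. Coefficients are pulled out of the $A_\infty$-operations by the rule
\[
m_k(y_1Y_1,\dots,y_kY_k)=y_k\cdots y_1\,m_k(Y_1,\dots,Y_k).
\]
Set $b=\sum_ex_eX_e$, and write $e^b$ for the sum over any number of inputs $b$. For suitable spin structures one has, with coefficients in $\C\Q$,
\begin{equation}\label{eq:MC}
m(e^b)=\sum_F\mu_F,\qquad
\mu_F=\pm\sum_{e\in F}R_e^\pm\,\bar X_e+\sum_{v:\;\one_v\in\partial F}(\partial F)_v\,\one_v .
\end{equation}
Here $\mu_F$ is the contribution of the polygon $F$, the sign is that of $F$, and $(\partial F)_v$ is the boundary word read from $\one_v$. A further input $\pt_v$ asks the boundary to pass through that point, and changes all signs in the same way. Constant triangles give the pairing at a double point (see \cite{Sei11}). Thus
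\begin{equation}\label{eq:pt}
m(e^b,\pt_v,e^b)=\pm\mu_{F(v)},\qquad m_2(\bar X_e,X_e)=\pt_{h(e)},\qquad m_2(X_e,\bar X_e)=-\pt_{t(e)} .
\end{equation}

Over $J$, equation \eqref{eq:MC} reads $m(e^b)=W\one$. The operator $\delta=m(e^b,-,e^b)$ acts on $C(N)$ for every bimodule $N$. The $A_\infty$-relations and unitality give
\begin{equation}\label{eq:square}
\delta^2(yY)=(Wy-yW)Y .
\end{equation}
In particular $C:=C(J)$ is a complex. Its cohomology is by definition $\HFc$, with the product $\gamma\cdot\gamma'=(-1)^{|\gamma|}m(e^b,\gamma,e^b,\gamma',e^b)$. If $z\in J$ is central, then $z\one$ is a cocycle and $z\one\cdot\gamma=z\gamma$.

\subsection{Weights and degrees}\label{subsec:grading}
In the union of the closed polygons, replace each double point by an edge joining its two branches, and then collapse each circle $L_v$. The result is the cell complex $\Q\subset T^2$, so we obtain a homotopy class of maps $\rho:X\to T^2$. A monomial $pY\in C$ determines a loop in $T^2$: follow $p$, and close up by $e^{-1}$ if $Y=X_e$ or by $e$ if $Y=\bar X_e$. The class of this loop is the \emph{weight} of $pY$. Since $\rho$ sends the boundary of a disk to a contractible loop, $\delta$ and the product respect the decomposition
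\[
C=\bigoplus_{\alpha\in H_1(T^2;\Z)}C_\alpha .
\]

Each perfect matching $\cP$ gives a line field on $X$ and a grading of $\lL$ \cite[\S10.5]{CHL21}, with
\[
|\one_v|=0,\qquad|\pt_v|=1,\qquad|X_e|=1-2\deg_\cP x_e,\qquad|\bar X_e|=2\deg_\cP x_e .
\]
If we set $|x_e|=2\deg_\cP x_e$, then $b$ and $\delta$ have degree one. The word \emph{degree} will refer to this grading for a fixed $\cP$, and not to the exterior degree.

These gradings also make all sums over $e^b$ finite, including those below that involve orbits or arcs. Indeed, fix the output and the other inputs. Then $\deg_\cP$ of the word spelled by the inputs $b$ is determined for every $\cP$. This bounds its length, because every arrow lies in some matching.

\section{Hochschild cohomology of $(J,W)$ from the Floer complex}\label{sec:HH}

As in \cite{CHJL,Wong21}, and following \cite{CT13,PP12}, $\HHc$ is the cohomology of the $\Z/2$-graded dg algebra
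\[
A=\bigoplus_{k\ge0}\Hom_{\Bbbk\text{-}\Bbbk}\big((J/\Bbbk)^{\otimes_\Bbbk k},J\big)
\]
with the cup product and the differential $d_J+d_W$. Here $d_J$ is the Hochschild differential of $J$, and\footnote{The overall sign of $d_W$ is immaterial, since $x_e\mapsto(-1)^{\deg_\cP x_e}x_e$ sends $W$ to $-W$. By Lemma \ref{lem:top}, unnormalized cochains give the same cohomology.}
\[
d_W\varphi(a_1,\dots,a_{k-1})=\sum_{j=1}^k(-1)^{j+1}\varphi(a_1,\dots,a_{j-1},W,a_j,\dots,a_{k-1}).
\]
We compare $A$ with $C$ through their leading terms.

\begin{lemma}\label{lem:top}
Let $f$ be a chain map between two complexes, each of which is the direct sum of the pieces of an auxiliary grading that is bounded below. Suppose that the differentials raise this grading by at most one, and that $f$ does not raise it. If the grading-preserving part of $f$ is a quasi-isomorphism for the grading-raising parts of the differentials, then $f$ is a quasi-isomorphism.
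\end{lemma}

\begin{proof}
The cone of $f$ is acyclic for the raising part of its differential. So the top component of a cocycle in the cone can be removed by subtracting a coboundary. After finitely many repetitions nothing is left.
\end{proof}

\begin{lemma}\label{lem:lead}
On $C(N)$, the operator $\delta$ is the sum of $\delta_+$ and terms that lower the exterior degree.
\end{lemma}

\begin{proof}
The operator $\delta$ is odd. Unitality gives $\delta(y\one_v)=\delta_+(y\one_v)$. The second line of \eqref{eq:koszul} is obtained from \eqref{eq:MC} by replacing one input $x_eX_e$ with $yX_e$. Finally, suppose that $pyq\,\pt_v$ occurs in $\delta(y\bar X_e)$. By weight and degree, the path $qp$ is homotopic to $e$ and has the same $\deg_\cP$. It therefore equals $x_e$ in $J$, so it is the single arrow $e$. Hence only the two products in \eqref{eq:pt} contribute.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HH}]
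Let $\cE$ be the algebra of natural endomorphisms of the functor $N\mapsto C(N)$. Its elements are the operators $yY\mapsto\sum pyq\,Y'$. It is a corner of the algebra $J\otimes J^{op}\otimes\operatorname{End}(V)$, and by the Yoneda lemma it is $\Hom_{J\text{-}J}(K,K)$. By \eqref{eq:square}, $\delta^2$ is central in $\cE$, so $[\delta,-]$ makes $\cE$ a dg algebra. We use three maps
\[
\Theta:A\to\cE,\qquad\Lambda:C\to\cE,\qquad\varepsilon:\cE\to C .
\]

Let $\varepsilon(T)=T(\one)$. This is a chain map because $\delta\one=0$. By Lemma \ref{lem:lead}, its leading part is the map $\Hom(K,K)\to\Hom(K,J)$ induced by the augmentation. Theorem \ref{thm:CY} and Lemma \ref{lem:top} show that $\varepsilon$ is a quasi-isomorphism.

Let $\Lambda(\gamma)=\gamma\cdot(-)$, which makes sense on every $C(N)$. The $A_\infty$-relations say that $\Lambda$ is a chain map, and that $\pm m(e^b,\gamma,e^b,\gamma',e^b,-,e^b)$ is a homotopy between $\Lambda(\gamma\cdot\gamma')$ and $\Lambda(\gamma)\Lambda(\gamma')$ for cocycles $\gamma,\gamma'$. Since $\varepsilon\Lambda=\mathrm{id}$, the maps $\Lambda$ and $\varepsilon$ induce mutually inverse ring isomorphisms on cohomology.

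Write $\delta=\sum_ip_i\otimes T_i$ with $p_i\in J$ and $T_i\in J^{op}\otimes\operatorname{End}(V)$. For $\varphi\in A$ of length $k$, put
\[
\Theta(\varphi)=\varphi(\delta,\dots,\delta):=\sum\varphi(p_{i_1},\dots,p_{i_k})\otimes T_{i_1}\cdots T_{i_k}.
\]
For $k=0$ this means left multiplication by $\varphi$. Clearly $\Theta(\varphi\cup\psi)=\Theta(\varphi)\Theta(\psi)$. The definition of $d_J$ gives
\begin{equation}\label{eq:theta}
\Theta(d_J\varphi)=[\delta,\Theta(\varphi)]+\sum_{j=1}^k(-1)^j\varphi(\delta,\dots,\delta^2,\dots,\delta),
\end{equation}
with $\delta^2=W\otimes1-1\otimes W$ in the $j$th place. The term $1\otimes W$ drops out because $\varphi$ is normalized, so the last sum is $-\Theta(d_W\varphi)$. Hence $\Theta$ is a map of dg algebras.

It remains to show that $\varepsilon\Theta:A\to C$ is a quasi-isomorphism. It sends length $k$ to exterior degree at most $k$, with leading part $\varphi\mapsto\varphi(\delta_+,\dots,\delta_+)(\one)$. This formula makes sense for cochains with values in any bimodule $N$. It is natural in $N$ and is the identity for $k=0$. It intertwines $d_J$ with $\delta_+$ by the computation \eqref{eq:theta}, since $\delta_+^2=0$ and $\delta_+\one=0$. So it is induced by a chain map from $K$ to the normalized bar resolution that lifts the identity of $J$. Such a map is a homotopy equivalence, and Lemma \ref{lem:top} finishes the proof.
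\end{proof}

\section{Computation of the Floer cohomology}\label{sec:HF}

Write $H_\alpha$ for the cohomology of $C_\alpha$.

\subsection{Weight zero}
The paths $\pi_v$, $x_e$ and $R_e$ are minimal by Theorem \ref{thm:dimer}. Hence $C_0$ is the free $\C[W]$-module on
\[
\one_v\ \ (\text{degree }0),\qquad \xi_e:=x_eX_e,\ \ \pt_v\ \ (\text{degree }1),\qquad\bar\xi_e:=R_e\bar X_e\ \ (\text{degree }2),
\]
and $W$ has degree two. Let $\mathcal Z^1\subset C_0^1$ be the space of cocycles of degree one.

\begin{lemma}\label{lem:zero}
The complex $C_0$ is exact in degrees $\ge2$. The $\mu_F$ form a basis of its cocycles of degree two, and $\dim\mathcal Z^1=2n_0$.
\end{lemma}

\begin{proof}
The element $\delta\xi_e$ is the sum of the terms of \eqref{eq:MC} whose word contains $x_e$. These are all the terms of $\mu_{F^\pm(e)}$ except the two with output $\bar X_e$, which cancel over $J$. Together with \eqref{eq:pt}, this gives
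\begin{equation}\label{eq:d1}
\delta\xi_e=\mu_{F^+(e)}+\mu_{F^-(e)},\qquad\delta\pt_v=\pm\mu_{F(v)} .
\end{equation}
Summing over a perfect matching yields $\delta\sum_{e\in\cP}\xi_e=\sum_F\mu_F=W\one$. So $W$ acts as zero on cohomology. But $W:C_0^k\to C_0^{k+2}$ is bijective for $k\ge1$, so it is injective on cohomology for $k\ge2$. This proves exactness.

Since $\Gamma$ is connected, \eqref{eq:d1} shows that $\delta(C_0^1)$ is the span of the $\mu_F$. By \eqref{eq:MC},
\begin{equation}\label{eq:coeff}
\text{the coefficient of $\bar\xi_e$ in $\textstyle\sum_Fc_F\mu_F$ is $c_{F^+(e)}-c_{F^-(e)}$.}
\end{equation}
A linear relation among the $\mu_F$ therefore has constant coefficients, and it is trivial because $W\one\ne0$. Finally, $\dim\mathcal Z^1=n_1+n_0-n_2=2n_0$.
\end{proof}

\subsection{Arbitrary weights}
For $\alpha\in H_1(T^2;\Z)$, let $x_\alpha$ be the sum over all $v$ of the minimal closed path of class $\alpha$ at $v$. On a closed path of class $\alpha$, the difference $\deg_\cP-\deg_{\cP'}$ equals $[\cP-\cP'](\alpha)$. By Theorem \ref{thm:dimer}(ii), the degrees of $x_\alpha\pi_v$ are thus independent of $v$, so $x_\alpha$ is central by (i). Moreover, a corner matching has degree zero on $x_\alpha$ exactly when it minimizes $\alpha$ on the matching polygon.

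Let $S$ be the intersection and $U$ the union of these corner matchings. There are three cases.
\begin{enumerate}
\item[(a)] If $\alpha=0$, then $S=\emptyset$ and $U=\Q_1$.
\item[(b)] If $\alpha=k\eta$ with $k\ge1$ and $m_\eta>0$, then $S=\cP\cap\cP'$ and $U=\cP\cup\cP'$, with $\cP,\cP'$ as in Theorem \ref{thm:dimer}(iii). In this case $x_\alpha=x_\eta^k$.
\item[(c)] Otherwise $S=U$ is a single corner matching.
\end{enumerate}

\begin{prop}\label{prop:HF}
In the cases {\rm(a), (b), (c)}, the pair $(\dim H_\alpha^{\mathrm{even}},\dim H_\alpha^{\mathrm{odd}})$ equals
\[
(1,\,n_0+1),\qquad(m_\eta,\,m_\eta),\qquad(0,0),
\]
respectively. In case {\rm(b)}, $H^{\mathrm{even}}_{k\eta}=x_\eta^{k-1}H_\eta^{\mathrm{even}}$ and $H_{k\eta}^{\mathrm{odd}}=x_\eta^kH_0^{\mathrm{odd}}$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:dimer}(ii), $x_\alpha x_e$ is divisible by $W$ exactly when $e\in S$, and $x_\alpha R_e$ is divisible by $W$ exactly when $e\notin U$. Neither is divisible by $W^2$. So division by $x_\alpha$ identifies $C_\alpha$ with the subcomplex
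\[
B=C_0\oplus\langle W^{-1}\xi_e:e\in S\rangle\oplus\langle W^{-1}\bar\xi_e:e\notin U\rangle\;\subset\;C_0[W^{-1}].
\]
This agrees with $C_0$ in degrees $\ge1$. By Lemma \ref{lem:zero}, its cohomology is that of the following complex in degrees $-1,0,1$:
\begin{equation}\label{eq:three}
\langle W^{-1}\xi_e:e\in S\rangle\longrightarrow\langle\one_v:v\in\Q_0\rangle\oplus\langle W^{-1}\bar\xi_e:e\notin U\rangle\longrightarrow\mathcal Z^1 .
\end{equation}

By Lemma \ref{lem:zero} again, the cocycles in the middle are the elements $W^{-1}\sum c_F\mu_F$ that involve no $\bar\xi_e$ with $e\in U$. By \eqref{eq:coeff}, this means that $c$ is constant on each component of the subgraph of $\Gamma$ with edge set $U$. Each $e\in S$ is such a component by itself, and \eqref{eq:d1} shows that $\delta(W^{-1}\xi_e)$ corresponds to its indicator function. Hence $H^{-1}(B)=0$, and $\dim H^0(B)$ is the number of the remaining components. This number is $1$, $m_\eta$ or $0$ in the three cases.

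The Euler characteristic of \eqref{eq:three} is
\[
\dim H^0(B)-\dim H^1(B)=-|S|+(n_0+n_1-|U|)-2n_0=n_2-|S|-|U| .
\]
It is $-n_0$ in case (a). It vanishes in the other two cases, because a perfect matching has $n_2/2$ arrows. This gives the dimensions.

The formula for $H^{\mathrm{even}}_{k\eta}$ holds because $B$ does not depend on $k$. The formula for $H^{\mathrm{odd}}_{k\eta}$ holds because $H^1(B)$ is a quotient of $\mathcal Z^1$.
\end{proof}

\begin{remark}
With Theorem \ref{thm:HH}, this reproves Wong's additive description of $\HHc$. The even cocycle attached to a zigzag cycle $Z$ is $x_\eta W^{-1}\sum\mu_F$, summed over the faces along $Z$. By \cite[\S7.2]{CHJL} it is the image of the orbit around $Z$. We will not need this fact.
\end{remark}

\section{The Kodaira--Spencer map}\label{sec:KS}

\subsection{Symplectic cohomology of $X$}
Take a Hamiltonian that is a convex function of the radial coordinate on the ends. Its nonconstant orbits form one circle for each puncture $Z$ and each winding number $k\ge1$. Since $\chi(X)<0$, these circles lie in distinct nontrivial free homotopy classes, and
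\begin{equation}\label{eq:SH}
SH^*(X)\cong H^*(X)\oplus\bigoplus_{Z,\;k\ge1}H^*(S^1)
\end{equation}
as $\Z/2$-graded vector spaces (see for instance \cite{GP20}). Let $s_Z$ be the even generator for $Z$ and $k=1$.

The \emph{weight} of an orbit is the class of its image under $\rho$. Here the loop around $Z$ is oriented as the boundary of $\Pi_Z$. The corners of $\Pi_Z$ are the $\bar X_e$ with $e\in Z$, so $\rho$ takes this loop to $Z$ run backwards. Thus the summand for $(Z,k)$ has weight $k\eta$, where $[Z]=-\eta$. Also $\dim H^1(X)=n_0+1$. Comparison with Proposition \ref{prop:HF} shows that
\begin{equation}\label{eq:dims}
\text{$SH^*(X)$ and $H^*(C)$ have the same finite dimension in each weight and parity.}
\end{equation}

\subsection{Definition of $\KS$}
Consider the wrapped Fukaya category $\mathcal W(X)$, enlarged as in \cite{RS17} so that $\lL$ has endomorphism algebra quasi-isomorphic to $V$. Counting disks with one interior input defines a unital ring homomorphism $\CO:SH^*(X)\to HH^*(\mathcal W(X))$ \cite{RS17,Gan13}. In keeping with strict unitality, its cochains are taken to vanish when an input is a unit. The map of \cite{CHJL} counts the same disks with boundary on $\lL$ and all boundary inputs equal to $b$. That is,
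\[
\KS(s)=\CO(s)(e^b)\in C .
\]

Since $m(e^b)$ is a multiple of the unit, evaluation at $e^b$ turns the Hochschild differential into $\delta$. It turns the Yoneda product into the Floer product. Hence $\KS$ is a unital ring homomorphism on cohomology. It preserves degrees. It also preserves weights, because the boundary of a punctured disk is freely homotopic to the orbit at the puncture.

\section{$\KS$ is bijective}\label{sec:iso}

\subsection{$\KS$ on constant orbits}

\begin{lemma}\label{lem:const}
$\KS$ is injective on $H^*(X)$.
\end{lemma}

\begin{proof}
We have $\KS(1)=\one$, which is not exact because $C_0^{-1}=0$.

Let $\theta\in H^1(X)$. Represent it by a generic linear combination $\ell$ of properly embedded curves, such as the flow lines of an ambient Morse cocycle. By weight and degree, $\KS(\theta)$ is a combination of the $\pt_v$ and the $\xi_e$. So a contributing configuration either has no boundary input and output $\pt_v$, or has $X_e$ as its only boundary input and as its output. By exactness, all its disks are constant. It thus consists of a point of $\ell\cap L_v$ and the gradient trajectory in $L_v$ from that point. The trajectory ends either at $\pt_v$ or at a constant triangle on a double point.

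The full trajectories from the points of $\ell\cap\lL$ form a $1$-chain $g$ on $\bigsqcup_vL_v$ with boundary $\sum_v\theta(L_v)\pt_v-\ell\cap\lL$. Regard $g$ as a step function. Let $g_h(e)$ and $g_t(e)$ be its values on the head and tail branches at the double point $e$. Then
\[
\KS(\theta)=\sum_v\theta(L_v)\,\pt_v\pm\sum_e\big(g_h(e)-g_t(e)\big)\xi_e .
\]
The two branches enter with opposite signs because the same constant triangles, applied to a locally constant function $(c_v)$, compute $\delta\sum_vc_v\one_v=\sum_e(c_{t(e)}-c_{h(e)})\xi_e$.

Suppose that $\KS(\theta)$ is exact. Since $C_0^0=\langle\one_v\rangle$, all $\theta(L_v)$ vanish. After adding a locally constant function to $g$, we also have $g_h(e)=g_t(e)$ for all $e$. Then $g$ is a function on the graph $\lL$ whose jumps are the intersections with $\ell$. So $\theta$ vanishes on all loops in $\lL$, and these generate $H_1(X)$.
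\end{proof}

\subsection{$\KS$ on primitive orbits}

\begin{lemma}\label{lem:orbit}
For each $\eta$, the classes $\KS(s_Z)$ with $[Z]=-\eta$ are linearly independent.
\end{lemma}

\begin{proof}
Let $s=\sum\lambda_Zs_Z$ be a combination of these orbits with $\KS(s)=0$, and put $\varphi=\CO(s)$. Fix one of the cycles $Z$ and an arrow $e\in Z$. We show that $\lambda_Z=0$.

By Theorem \ref{thm:dimer}(iii), the other zigzag cycle $Z'$ through $e$ does not have class $-\eta$. Let $a$ be the arc that comes radially from the puncture of $\Pi_Z$, cuts off the corner $e$ of the polygon $F^+(e)$, and goes radially to the puncture of $\Pi_{Z'}$. It meets $\lL$ in two points. Let $u$ be the one on $\partial\Pi_Z$, and let $c$ be the chord of $a$ that winds once around $Z$.

\smallskip
\emph{Step 1. The length zero part $\varphi_a\in HW^*(a,a)$ equals $\kappa\lambda_Zc$ with $\kappa\ne0$.}
The arc has no chord freely homotopic to an orbit in $s$ other than $s_Z$, and $c$ is its only chord freely homotopic to $s_Z$. So $\varphi_a=\kappa\lambda_Zc$, where $\kappa$ counts disks with input $s_Z$ and output $c$.

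Compute $\kappa$ with the same radial Hamiltonian at the input and the output. The orbit and the chord then lie at the same radius and have the same action. Hence the disks have zero energy and stay at that radius. After a small perturbation they remain in a collar around it, by compactness. So $\kappa$ equals, up to sign, the corresponding count for a cotangent fiber in $T^*S^1$. There the orbit is the invertible element $z\in SH^0(T^*S^1)=\C[z^{\pm1}]$ \cite{Abo15}. Its image under a unital ring homomorphism to the nonzero wrapped Floer cohomology of the fiber cannot vanish. Thus $\kappa\ne0$.

\smallskip
\emph{Step 2. A null-homotopy.}
Consider the matrix factorization $M=J\otimes_\Bbbk CF(\lL,a)$ with $d=m(e^b,-)$, and its endomorphism $T=m(e^b,-,c)$. The cocycle equation for $\varphi$ on the inputs $(e^b,y)$, $y\in M$, reads
\[
m(e^b,\varphi(e^b),e^b,y)\pm m(e^b,y,\varphi_a)=\pm\,d\varphi(e^b,y)\pm\varphi(e^b,dy).
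\]
By assumption $\varphi(e^b)=\delta\beta$ for some $\beta\in C$. So $\pm m(e^b,\beta,e^b,-)$ is a null-homotopy of the first term. All these maps are left $J$-linear. By Step 1, $\lambda_ZT$ is therefore null-homotopic through a $J$-linear map. Its matrix entries then lie in the two-sided ideal generated by the entries of $d$.

The entries of $d$ are $\pm x_e$ and $\pm R_e$, and they come from the two pieces into which $a$ cuts $F^+(e)$. Let $\cP,\cP'$ be the corner matchings associated with $\eta$, and let $I\subset J$ be the ideal spanned by the paths with $\deg_\cP+\deg_{\cP'}>0$. The arrow $e$ lies in exactly one of $\cP,\cP'$, so both $x_e$ and $R_e$ belong to $I$. Hence
\begin{equation}\label{eq:modI}
\lambda_ZT\equiv0\pmod I .
\end{equation}

\smallskip
\emph{Step 3. The coefficient of $u$ in $T(u)$ is nonzero modulo $I$.}
A configuration with a Morse edge contains a whole polygon $F$ with only inputs $b$, so it contributes a multiple of $W\in I$. It remains to count immersed polygons with convex corners. Their boundary runs along $a$ from $u$ to $c$, returns along the wrapped copy of $a$, and then follows $\lL$, turning only at odd corners.

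Lift such a polygon to the universal cover of $X$. Its two sides through $c$ cut off a compact sector from a lift of $\Pi_Z$, and this sector runs once along $\partial\Pi_Z$. The rest of this lift and all other lifts of punctured polygons are noncompact, so they are not covered. Hence the sector is covered once, and the polygon consists of the sector together with some of the adjacent faces.

These faces are alternately positive and negative, beginning and ending with $F^+(e)$. Of two consecutive faces exactly one is included. Indeed, including neither would give an even corner, and including both would give a nonconvex one. The first face is excluded by convexity at $u$. So there is exactly one polygon, the union of the sector with all the negative faces along $Z$.

The word of this polygon consists of the arrows of these faces that are not in $Z$. Each such face has its arrows from $\cP$ and $\cP'$ on $Z$, so the word does not lie in $I$. Now \eqref{eq:modI} gives $\lambda_Z=0$.
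\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By Lemmas \ref{lem:const} and \ref{lem:orbit} and by \eqref{eq:dims}, the image of $\KS$ contains $H_0$ and $H^{\mathrm{even}}_\eta$ for every $\eta$ with $m_\eta>0$. In particular it contains each $x_\eta\one$. The image is a subring, so Proposition \ref{prop:HF} shows that $\KS$ is surjective. By \eqref{eq:dims} it is then bijective. Theorem \ref{thm:HH} identifies its target with the ring $\HHc$. \qed

\begin{thebibliography}{FOOO16}

\bibitem[Abo15]{Abo15} M.~Abouzaid, \emph{Symplectic cohomology and Viterbo's theorem}, in: Free loop spaces in geometry and topology, Eur. Math. Soc., 2015.

\bibitem[Boc12]{Bock12} R.~Bocklandt, \emph{Consistency conditions for dimer models}, Glasg. Math. J. \textbf{54} (2012); arXiv:1104.1592.

\bibitem[Boc16a]{BockABC} R.~Bocklandt, \emph{A dimer ABC}, Bull. Lond. Math. Soc. \textbf{48} (2016); arXiv:1510.04242.

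\bibitem[Boc16b]{Bock16} R.~Bocklandt, \emph{Noncommutative mirror symmetry for punctured surfaces}, Trans. Amer. Math. Soc. \textbf{368} (2016); arXiv:1111.3392.

\bibitem[Bro12]{Bro12} N.~Broomhead, \emph{Dimer models and Calabi--Yau algebras}, Mem. Amer. Math. Soc. \textbf{215} (2012).

\bibitem[CT13]{CT13} A.~C\u{a}ld\u{a}raru and J.~Tu, \emph{Curved $A_\infty$ algebras and Landau--Ginzburg models}, New York J. Math. \textbf{19} (2013).

\bibitem[CHL21]{CHL21} C.-H.~Cho, H.~Hong and S.-C.~Lau, \emph{Noncommutative homological mirror functor}, Mem. Amer. Math. Soc. \textbf{271} (2021); arXiv:1512.07128.

\bibitem[CHJL25]{CHJL} D.~Cho, H.~Hong, H.~Jin and S.~Lee, \emph{Closed-string mirror symmetry for dimer models}, arXiv:2511.06699.

\bibitem[Dav11]{Dav11} B.~Davison, \emph{Consistency conditions for brane tilings}, J. Algebra \textbf{338} (2011).

\bibitem[Dyc11]{Dyc11} T.~Dyckerhoff, \emph{Compact generators in categories of matrix factorizations}, Duke Math. J. \textbf{159} (2011).

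\bibitem[FOOO16]{FOOO16} K.~Fukaya, Y.-G.~Oh, H.~Ohta and K.~Ono, \emph{Lagrangian Floer theory and mirror symmetry on compact toric manifolds}, Ast\'erisque \textbf{376} (2016).

\bibitem[Gan13]{Gan13} S.~Ganatra, \emph{Symplectic cohomology and duality for the wrapped Fukaya category}, arXiv:1304.7312.

\bibitem[GP20]{GP20} S.~Ganatra and D.~Pomerleano, \emph{Symplectic cohomology rings of affine varieties in the topological limit}, Geom. Funct. Anal. \textbf{30} (2020).

\bibitem[Gin06]{Gin06} V.~Ginzburg, \emph{Calabi--Yau algebras}, arXiv:math/0612139.

\bibitem[Gul08]{Gul08} D.~Gulotta, \emph{Properly ordered dimers, $R$-charges, and an efficient inverse algorithm}, J. High Energy Phys. (2008); arXiv:0807.3012.

\bibitem[HJL24]{HJL} H.~Hong, H.~Jin and S.~Lee, \emph{Orbifold Kodaira--Spencer maps and closed-string mirror symmetry for punctured Riemann surfaces}, arXiv:2402.14360.

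\bibitem[HLT26]{HLT26} H.~Hong, S.-C.~Lau and J.~Tan, \emph{Mirror functor for deformed preprojective algebras}, arXiv:2608.05764.

\bibitem[Neg13]{Neg13} C.~Negron, \emph{The cup product on Hochschild cohomology via twisting cochains and applications to Koszul rings}, arXiv:1304.0527.

\bibitem[PP12]{PP12} A.~Polishchuk and L.~Positselski, \emph{Hochschild (co)homology of the second kind I}, Trans. Amer. Math. Soc. \textbf{364} (2012).

\bibitem[RS17]{RS17} A.~Ritter and I.~Smith, \emph{The monotone wrapped Fukaya category and the open-closed string map}, Selecta Math. \textbf{23} (2017); arXiv:1201.5880.

\bibitem[Seg13]{Seg13} E.~Segal, \emph{The closed state space of affine Landau--Ginzburg B-models}, J. Noncommut. Geom. \textbf{7} (2013).

\bibitem[Sei11]{Sei11} P.~Seidel, \emph{Homological mirror symmetry for the genus two curve}, J. Algebraic Geom. \textbf{20} (2011).

\bibitem[Smi26]{Smi26} J.~Smith, \emph{Hochschild cohomology of the Fukaya category via Floer cohomology with coefficients}, SIGMA \textbf{22} (2026), 013; arXiv:2308.03438.

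\bibitem[Won21]{Wong21} M.~Wong, \emph{Dimer models and Hochschild cohomology}, J. Algebra \textbf{585} (2021); arXiv:1908.03005.

\end{thebibliography}

\end{document}
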